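# Logarithmic bound on the angular momentum of a toroidal quantum gas in an arbitrary gauge field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equilibrium angular momentum $L$ per particle of a trapped quantum gas in a static gauge field $\mathbf A$ of any shape and strength. For a ring of width $\delta$ we prove that $L$ differs from $\langle\mathbf r\times\mathbf A\rangle$ by at most $4+\ln(\delta/d)$, where $d$ is the interparticle distance. This holds for bosons and fermions, with any interaction potential and at any temperature, and the logarithm cannot be removed. For a Gross–Pitaevskii condensate the healing length replaces $d$, and the coefficient of the logarithm is optimal. As an application, we derive the linear regime seen numerically for a ring in an arctangent gauge field and find its slope for circular and elliptical traps. We also show that it gives way to a $5/4$ power law at very strong fields.

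## I. Introduction

Artificial gauge fields let neutral atoms move as charged particles do in a magnetic field, with a field profile that can be shaped by light. A Bose–Einstein condensate (BEC) in a ring responds in two ways: its phase winds around the hole, and vortices enter its bulk. Hejazi, Polo and Tsubota [1] solved the Gross–Pitaevskii (GP) equation numerically for a ring crossed by a strip of synthetic flux. They found that the angular momentum rises in steps at weak fields and linearly at stronger ones. They did not derive the linear law, its slope or its range.

Exact information on equilibrium currents goes back to Bloch's theorem, which Bohm applied to thin rings [2]. Vignale [3] and Geller [4] bounded the net current through a cross section of a ring of any thickness, for arbitrary fields and interactions. Later versions of the theorem also concern net currents [5]. In a thick ring, however, opposite currents on the two edges cancel in the net current and still carry angular momentum.

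For the orbital moment itself, Shinada and Nagaosa obtained a bound of one Bohr magneton per particle for noninteracting electrons in periodic systems [6]. In GP theory, vortices and currents are understood asymptotically when the healing length $\xi$ tends to zero and the field is of order $\ln(1/\xi)$ [7,8]. Logarithmic corrections to rigid rotation are also known from vortex-lattice theory [9].

In this work we bound the mechanical angular momentum of an interacting gas without any expansion in the field, the coupling or the size. To our knowledge no such bound was available, either for the many-body problem or in GP theory.

Section II gives the bounds. Section III applies them to the field of Ref. [1], and Sec. IV concludes. All proofs are in the appendices.

## Canonical and mechanical angular momentum in ring traps

We set $\hbar=m=1$ and write $\mathbf r=(x,z)$, $\mathbf r^\perp=(-z,x)$ and $D=\nabla-i\mathbf A$. Let $n$ be the density, normalized to one, and $\mathbf J$ the gauge-invariant current per particle. For a condensate, $n=|\psi|^2$ and $\mathbf J=\operatorname{Im}\bar\psi D\psi$. The canonical angular momentum per particle is

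$$
L=\int n\,\mathbf r^\perp\!\cdot\mathbf A+M,\qquad M=\int\mathbf r^\perp\!\cdot\mathbf J. \tag{1}
$$

At fixed density the first term is linear in the field. The second is the mechanical angular momentum. For electrons, $|M|$ is the orbital moment per particle in Bohr magnetons.

The Schwarz inequality bounds $M$ in terms of the kinetic energy, but that estimate grows at least as the square root of the field. We use instead the fact that adding a vortex cannot lower the energy of an equilibrium state. The work done by the current on a vortex is therefore at most its self-energy, which contains no gauge field. Averaging over the position of the vortex turns this work into $M$.

## II. Model and Hamiltonian

We consider $N$ bosons or fermions in a planar domain, with

$$
H=\frac12\sum_{j=1}^N\big(-i\nabla_j-\mathbf A(\mathbf r_j)\big)^2+W(\mathbf r_1,\dots,\mathbf r_N). \tag{2}
$$

The field $\mathbf A$ is locally bounded. The function $W$ contains the trap and all interactions. It is symmetric and bounded below, and it may equal $+\infty$. We define $H$ by its quadratic form on all wave functions of finite energy, which covers both hard walls and free (Neumann) boundaries.

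An *equilibrium state* is a ground state or a Gibbs state, with finite mean energy and finite $\langle\sum_j|\mathbf r_j|^2\rangle$. We say that the gas lies in a *ring of width* $\delta$ if all particles are confined to $R_1\le|\mathbf r|\le R_2=R_1+\delta$. The case $R_1=0$ is allowed, and no rotational symmetry is assumed.

Below, $C$ denotes constants that may change from line to line.

### A. Currents in the many-body gas

With $r_{jk}=|\mathbf r_j-\mathbf r_k|$, define a smoothed nearest-neighbor distance and its geometric mean by

$$
d_k=\Big(\delta^{-4}+\sum_{j\ne k}r_{jk}^{-4}\Big)^{-1/4},\qquad \ln d=\frac1N\sum_k\langle\ln d_k\rangle . \tag{3}
$$

**Theorem 1.**

(a) *Every equilibrium state in a ring of width $\delta$ satisfies*

$$
|M|\le4+\ln\frac\delta d. \tag{4}
$$

(b) *In an arbitrary trap, for $N\ge2$, put $\delta=\infty$ in Eq. (3) and $\varrho=\max_j|\mathbf r_j|$. Then*

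$$
|M|\le4+\frac8N+\Big\langle\ln\frac\varrho d\Big\rangle .
$$

(c) *For all large $N$ there are $N$-boson ground states in a fixed ring, with bounded nonnegative pair interactions, for which $|M|\ge\frac1{100}\ln N$ and $\ln(\delta/d)\le C\ln N$.*

The field, the interaction and the temperature enter Eq. (4) only through $d$. The radius of the ring does not appear. Part (c) shows that the logarithmic order is correct, so no bound of a fixed number of Bohr magnetons can hold for all interacting systems.

The length $d$ is controlled by the pair density. Suppose that $N^{-1}\langle\sum_{j\ne k}\varphi(\mathbf r_j-\mathbf r_k)\rangle\le n_2\int\varphi$ for all $\varphi\ge0$. In a uniform fluid, $n_2$ is the number density times the maximum of the pair correlation function. Then Eq. (4) gives

$$
|M|\le\frac92+\frac12\ln(1+5n_2\delta^2). \tag{5}
$$

The upper bounds and their proofs are unchanged in three dimensions, provided positions are projected onto the plane normal to the chosen component of $M$.

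### B. Currents in the condensate

A GP ground state minimizes

$$
\mathcal E[\psi]=\int\Big(\frac12|D\psi|^2+V|\psi|^2+\frac g2|\psi|^4\Big),\qquad\int|\psi|^2=1, \tag{6}
$$

where $g>0$ and $V$ is bounded below. Let $\bar n=\sup n$ and $R^2=\int|\mathbf r|^2n$, both assumed finite. As in Ref. [1], the healing length is $\xi=(2g\bar n)^{-1/2}$.

**Theorem 2.**

(a) *Every GP ground state in a ring of width $\delta$ satisfies*

$$
|M|\le2+\ln\Big(2+\frac\delta{2\xi}\Big). \tag{7}
$$

(b) *Every GP ground state in an arbitrary trap satisfies*

$$
|M|\le2+\frac12\ln\Big(1+\frac{R^2}{2\xi^2}\Big). \tag{8}
$$

(c) *Neither coefficient of the logarithm can be lowered, whatever the additive constant.*

These inequalities hold with or without visible vortices, so they cover the quantized and linear regimes together. The ratio $\delta/\xi$, which Ref. [1] identified phenomenologically as separating thin from thick rings, limits how far $L$ can depart from the first term of Eq. (1).

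## III. Linear regime in circular and elliptical ring traps

We now take

$$
\mathbf A=-w\arctan(z/\beta)\,\hat{\mathbf x},\qquad B=\operatorname{curl}\mathbf A=\frac{w\beta}{z^2+\beta^2},\qquad V=\frac g2(r_e-r_0)^2, \tag{9}
$$

with $w,\beta>0$. Here $r_e^2=x'^2/a^2+z'^2/b^2$, and the axes $(x',z')$ are tilted by an angle $\alpha$. The circular trap of Ref. [1] has this form with $a=b$. The factor $g$ in $V$ keeps the size of the cloud fixed as $g$ grows.

The Thomas–Fermi density is $\rho=(\nu-V/g)_+$ with $\int\rho=1$. We assume that it is ring shaped, so that $2\nu<r_0^2$. Define

$$
\lambda^2=a^2\sin^2\alpha+b^2\cos^2\alpha,\qquad S=\int\rho\,\Big(\sqrt{\lambda^2r_e^2+\beta^2}-\beta\Big). \tag{10}
$$

**Theorem 3.** *Fix $a,b,\alpha,r_0$ and $\beta$. The following hold for every GP ground state.*

(a) *There are $c,C>0$ such that, for $1\le w\le cg$,*

$$
|L-Sw|\le\frac12\ln g+C+Cw\sqrt\kappa,\qquad\kappa=\frac wg\ln\frac{2g}w. \tag{11}
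$$

*In particular, $L/w\to S$ when $g\to\infty$ and $\ln g\ll w\ll g$.*

(b) *If $g\ge1$ and $w/g\to\infty$, then*

$$
L=\big(1+o(1)\big)\,\frac\pi2\Big(\frac{\beta\lambda^2}g\Big)^{1/4}w^{5/4}. \tag{12}
$$

For $1\le w\le g^{1/4}$, the whole curve $L(w)$ thus stays within $\frac12\ln g+C$ of one straight line. As $\beta\to0$ the slope tends to $\lambda\,(r_0+2\nu/5r_0)$, which shows how it depends on the tilt.

Part (b) shows that the linear regime is transient. A very strong field pushes the atoms away from the flux strip, to $|z|\simeq(\beta\lambda^2w/g)^{1/4}$.

The sign conventions of Ref. [1] reduce to ours by complex conjugation. Its gauge also adds $\frac{\pi w}2\hat{\mathbf x}$ to $\mathbf A$, and hence $-\frac{\pi w}2\int zn$ to $L$. Equation (11) remains valid in that gauge. Equation (12) then holds for the mean over two ground states related by $\mathbf r\to-\mathbf r$.

## IV. Summary and conclusions

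We have shown that the equilibrium angular momentum of a quantum gas follows $\langle\mathbf r\times\mathbf A\rangle$ to within a logarithm, in every static gauge field. The linear behavior found in Ref. [1] is a case of this general constraint. For that model we obtained the slope, an error bound and the range of validity.

The bounds do not locate the individual steps or the first visible vortex, which are studied asymptotically in related models in Ref. [8]. We have proved the coefficient of the logarithm optimal only in GP theory. Its optimal many-body value remains open, as does the question of whether a bound of order $\ln N$ holds with no reference to close pairs.

## Appendix A: Vortex insertion

Call a complex function $U(\mathbf r_1,\dots,\mathbf r_N)$ *admissible* if it is bounded, permutation symmetric, locally Lipschitz outside a closed set of codimension two, and $\langle|\nabla U|^2\rangle<\infty$. Gradients here act on all $2N$ coordinates. Write $j(U)=\operatorname{Im}\bar U\nabla U$. Let $\mathcal J=\operatorname{Im}\bar\Psi D\Psi$ be the current in configuration space, thermally averaged at positive temperature.

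**Lemma 1.** *In an equilibrium state, every admissible $U$ satisfies*

$$
\Big|\int\mathcal J\cdot j(U)\Big|\le\frac12\langle|\nabla U|^2\rangle .
$$

*Proof.* The product rule gives

$$
|D(U\Psi)|^2=\operatorname{Re}\,\overline{D(|U|^2\Psi)}\cdot D\Psi+|\nabla U|^2|\Psi|^2+2j(U)\cdot\operatorname{Im}\bar\Psi D\Psi .
$$

Let $H\Psi_l=E_l\Psi_l$. The functions $U\Psi_l$ and $|U|^2\Psi_l$ have finite energy and the correct statistics. Testing the eigenvalue equation with the second gives

$$
\langle U\Psi_l,(H-E_l)U\Psi_l\rangle=\frac12\int|\nabla U|^2|\Psi_l|^2+\int\mathcal J_l\cdot j(U). \tag{A1}
$$

For a ground state the left side is nonnegative.

At temperature $T$ we average with the Gibbs weights $p_l$. Since $p_l\ln(p_l/p_k)\ge p_l-p_k$, the left side becomes

$$
\sum_{k,l}p_l(E_k-E_l)|U_{kl}|^2\ge T\sum_{k,l}(p_l-p_k)|U_{kl}|^2=T\langle\bar UU-U\bar U\rangle=0 .
$$

Replacing $U$ by $\bar U$ reverses the sign of $j(U)$, which completes the proof. ∎

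For $|U|=1$ this is Bloch's argument [2–4]. Equation (A1) is the standard ground-state substitution, familiar in vortex theory from Ref. [10]. The thermal step is a case of the energy–entropy balance inequality [11].

**Lemma 2.** *For a GP ground state, and an admissible $U(\mathbf r)$ with $0<|U|\le1$ almost everywhere,*

$$
\Big|\int\mathbf J\cdot j(U)\Big|\le\frac12\int n\Big(|\nabla U|^2+\frac{1-|U|^2}{2\xi^2}\Big).
$$

*Proof.* Let $m=\int n|U|^2$. The same product rule and the GP equation give

$$
0\le m\big(\mathcal E[U\psi/\sqrt m]-\mathcal E[\psi]\big)=\frac12\int n|\nabla U|^2+\int\mathbf J\cdot j(U)+\frac g{2m}\int n^2(|U|^2-m)^2 .
$$

The last term is at most $\frac{g\bar n}{2m}\big(\int n|U|^4-m^2\big)\le\frac{g\bar n}2(1-m)$. Apply this to $U$ and to $\bar U$. ∎

## Appendix B: Screened vortices

A many-body vortex needs a core that vanishes whenever a particle approaches it. Such a core would normally disturb the averaged velocity of all the other particles. We cancel this disturbance exactly by making each core neutral. This use of Newton's theorem is in the spirit of Onsager's charge smearing [12].

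*Proof of Theorem 1(a).* We may assume $d>0$.

**Construction.** Let $\mathcal B_k$ be the open disc of radius $s_k=d_k/2$ around $\mathbf r_k$. These discs are disjoint. They lie in the annulus $\mathcal R=\{R_-\le|\mathbf y|\le R_+\}$, where $R_+=R_2+\delta/2$ and $R_-=\max(R_1-\delta/2,0)$. Put

$$
f(u)=u\sqrt{4-3u^2},\qquad\text{so that}\qquad f(1)=1,\quad\int_0^1(f^2-1)\,u\,du=0 .
$$

For $\mathbf y\in\mathcal R$, let $F_{\mathbf y}=f(|\mathbf y-\mathbf r_k|/s_k)$ if $\mathbf y\in\mathcal B_k$, and $F_{\mathbf y}=1$ outside the discs. With $\theta$ the polar angle, define

$$
U_{\mathbf y}=F_{\mathbf y}\prod_je^{i\theta(\mathbf r_j-\mathbf y)},\qquad U_*=\prod_je^{i\theta(\mathbf r_j)} .
$$

The function $U_*$ is used only when $R_->0$. Each $U_{\mathbf y}$ is bounded, symmetric and locally Lipschitz away from coincidences of particles. The estimates below show that it is admissible for almost every $\mathbf y$.

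**Averaged velocity.** The $j$th component of $j(U_{\mathbf y})$ is $F_{\mathbf y}^2\,\mathbf K(\mathbf r_j-\mathbf y)$, where $\mathbf K(\mathbf r)=\mathbf r^\perp/|\mathbf r|^2$.

On each disc, $F_{\mathbf y}^2-1$ is radial and has zero integral. By Newton's theorem, its convolution with $\mathbf K$ vanishes outside the disc. It also vanishes at the center, by symmetry. Hence, for every configuration of distinct points,

$$
\int_{\mathcal R}F_{\mathbf y}^2\,\mathbf K(\mathbf r_j-\mathbf y)\,d\mathbf y+\pi R_-^2\,\mathbf K(\mathbf r_j)=\pi\,\mathbf r_j^\perp . \tag{B1}
$$

Integrating Lemma 1 over $\mathbf y$, and adding it for $U_*$ with weight $\pi R_-^2$, gives

$$
N|M|\le\Big\langle\frac1{2\pi}\int_{\mathcal R}\Big(\sum_j\frac{F_{\mathbf y}^2}{|\mathbf r_j-\mathbf y|^2}+|\nabla F_{\mathbf y}|^2\Big)d\mathbf y\Big\rangle+\frac N2 . \tag{B2}
$$

We estimate four contributions for each configuration.

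**(i) Background.** If the disc $\mathcal B(\mathbf r,s)$ lies in $\mathcal R$, then

$$
\frac1{2\pi}\int_{\mathcal R\setminus\mathcal B(\mathbf r,s)}\frac{d\mathbf y}{|\mathbf r-\mathbf y|^2}=\frac12\ln\frac{(R_+^2-r^2)(1-R_-^2/r^2)}{s^2}\le\ln\frac{R_+-R_-}s . \tag{B3}
$$

For the outer circle we used polar coordinates about $\mathbf r$ and the intersecting-chords theorem. For the hole we used the fact that the mean of $|\mathbf r-\mathbf y|^{-2}$ over $|\mathbf y|=t<r$ is $(r^2-t^2)^{-1}$.

Replacing $F_{\mathbf y}$ by $1$ outside $\mathcal B_j$ therefore contributes at most $\ln(4\delta/d_j)$ for particle $j$.

**(ii) The particle's own disc.** This contributes $\int_0^1f^2\,du/u=5/4$.

**(iii) The other discs.** By the same circular mean, $\mathcal B_k$ corrects the background term of particle $j\ne k$ by

$$
\int_0^1\frac{s_k^2(f^2-1)\,u\,du}{r_{jk}^2-s_k^2u^2}=\sum_{l\ge1}\frac{l\,(s_k/r_{jk})^{2l+2}}{(l+1)(l+2)(l+3)}\le\frac1{288}\frac{d_k^4}{r_{jk}^4}.
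$$

Here each coefficient is at most $1/24$, and $s_k/r_{jk}\le1/2$. By Eq. (3), the sum over $j$ is at most $1/288$.

**(iv) Amplitude.** For $j\ne k$ we have $|\nabla_jd_k|=(d_k/r_{jk})^5$, and these numbers sum to at most one. Also $\nabla_kd_k=-\sum_{j\ne k}\nabla_jd_k$. Hence $|\nabla d_k|^2\le2$ and $|\nabla s_k|^2\le1/2$.

With $u=|\mathbf y-\mathbf r_k|/s_k$, we have $s_k\nabla u=\nabla|\mathbf y-\mathbf r_k|-u\nabla s_k$. The cross term in its square vanishes on averaging over the direction of $\mathbf y-\mathbf r_k$. Each disc therefore contributes at most

$$
\int_0^1f'^2\Big(1+\frac{u^2}2\Big)u\,du=\frac{40}9\ln4-\frac{16}3<0.83 .
$$

Since $\frac12+\ln4+\frac54+\frac1{288}+0.83<4$, Eq. (4) follows. ∎

*Proof of Theorem 1(b).* Now $s_k\le\varrho$, so all discs lie in $|\mathbf y|\le2\varrho$. Multiply $F_{\mathbf y}$ by $\chi(|\mathbf y|/\varrho)$, where $\chi(u)=\min(1,4/u^2)$, and let $\mathbf y$ range over the plane. Equation (B1) holds with $R_-=0$. Its integrand has absolute integral at most $C\varrho$, which justifies exchanging the integrations. The term $N/2$ in Eq. (B2) is absent.

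The weight $\chi^2$ is an average of indicators of discs of radius $u\varrho$, with $u\ge2$, and the mean of $\ln u$ is $\ln2+\frac14$. Contribution (i) is thus at most $\ln(4\varrho/d_j)+\frac14$. Contributions (ii)–(iv) are unchanged. Since $|\nabla\varrho|=1$, the gradient of the cutoff adds $\int_2^\infty\chi'^2u^3\,du=8$ in total. ∎

*Proof of Eq. (5).* For $\ell\le\delta$ we have $\ell^4/d_k^4\le\prod_{j\ne k}(1+\ell^4/r_{jk}^4)$. Since $\int\ln(1+\ell^4/r^4)\,d\mathbf r=\pi^2\ell^2$, this gives $\ln(\ell/d)\le\pi^2n_2\ell^2/4$. Choose $\ell^2=\delta^2/(1+5n_2\delta^2)$ and use $\pi^2/20<1/2$. ∎

*Proof of Theorem 2(a).* Take $s=2\xi$, $R_+=R_2+s$, $R_-=\max(R_1-s,0)$ and

$$
U_{\mathbf y}=e^{i\theta(\mathbf r-\mathbf y)}\min(1,|\mathbf r-\mathbf y|/s).
$$

Equation (B1) holds because the core is radial about $\mathbf r$. Integrate Lemma 2 as before. The background contributes at most $\ln(2+\delta/s)$, the core gradient $1$, the core depletion $s^2/8\xi^2=1/2$, and $U_*$ at most $1/2$. ∎

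## Appendix C: Random vortex array

*Proof of Theorem 2(b).* A soft trap requires vortices throughout the plane. We take them from the Gaussian entire function [13]. For $t>0$ let

$$
G=e^{-t|\mathbf r|^2/4}\,\Phi(Z),\qquad\Phi(Z)=\sum_{k\ge0}c_k\frac{(t/2)^{k/2}Z^k}{\sqrt{k!}},\qquad Z=x+iz,
$$

where the $c_k$ are independent standard complex Gaussians. With $D_t=\nabla-\frac{it}2\mathbf r^\perp$,

$$
D_tG=e^{-t|\mathbf r|^2/4}\Big(\Phi'-\frac t2\bar Z\Phi\Big)(1,i)=:\sqrt{t/2}\;G_1\,(1,i).
$$

Differentiating $\mathbb E\,\Phi(Z)\overline{\Phi(Z')}=e^{tZ\bar Z'/2}$ shows that, at each point, $G$ and $G_1$ are independent standard complex Gaussians.

For $\sigma>0$ put $U=G/\max(|G|,\sqrt\sigma)$. Since $|G|^2$ is exponentially distributed,

$$
p:=\mathbb E|U|^2=\frac{1-e^{-\sigma}}\sigma\ge\frac1{1+\sigma}\ge e^{-\sigma}. \tag{C1}
$$

The quantity $|D_tU|^2$ equals $t|G_1|^2/\sigma$ where $|G|^2<\sigma$, and $t|G_1|^2/(2|G|^2)$ elsewhere. Hence

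$$
\mathbb E|D_tU|^2=tp+\frac t2\int_\sigma^\infty\frac{e^{-y}}y\,dy\le tp\Big[1+\frac12\ln\Big(1+\frac1\sigma\Big)\Big]. \tag{C2}
$$

For the inequality, write the integral as $e^{-\sigma}\int_0^\infty e^{-y}\ln(1+y/\sigma)\,dy$, and use Jensen's inequality and Eq. (C1).

Independence gives $\mathbb E\operatorname{Im}\bar UD_tU=0$. Therefore

$$
\mathbb E\,j(U)=\frac{tp}2\mathbf r^\perp,\qquad\mathbb E|\nabla U|^2=\mathbb E|D_tU|^2+\frac{pt^2}4|\mathbf r|^2 .
$$

In particular, $U$ is almost surely admissible. Average Lemma 2 and divide by $tp/2$ to obtain

$$
|M|\le1+\frac12\ln\Big(1+\frac1\sigma\Big)+\frac{tR^2}4+\frac\sigma{2\xi^2t}.
$$

The choice $t=2/R^2$ and $\sigma=2\xi^2/R^2$ gives Eq. (8). ∎

## Appendix D: Arctangent gauge field

We need two preliminary facts. First, when $V\ge0$, the maximum principle bounds the peak density by the chemical potential $\mu$:

$$
g\bar n\le\mu\le2\mathcal E[\psi]. \tag{D1}
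$$

Second, the functions of Appendix C can be transferred to the field (9). Let $Y(z)=(w/t)\arctan(z/\beta)$ and $\tilde U(x,z)=e^{-itxY/2}U(x,Y)$. Direct differentiation gives

$$
|D\tilde U|^2=|D_{t,1}U|^2+(B/t)^2|D_{t,2}U|^2, \tag{D2}
$$

where the components of $D_tU$ are evaluated at $(x,Y)$. We define $\tilde G$ in the same way.

*Proof of Theorem 3(a).* For normalized $\psi$, the energy equals, up to a constant,

$$
\mathcal F[\psi]=\frac12\int|D\psi|^2+\frac g2\int(n-\rho)^2+\int(V-g\nu)_+\,n .
$$

Take $t=w$ and $\sigma=w/g$. By Eqs. (C1), (C2) and (D2), some realization satisfies

$$
\int_{\rho>0}\Big(|D\tilde U|^2+g(1-|\tilde U|^2)\Big)\le Cg\kappa .
$$

Let $\phi=\rho/\sqrt{\rho+g^{-1/2}}$. Then $0\le\rho-\phi^2\le g^{-1/2}$. Because $\rho$ vanishes linearly at its edges, $\int|\nabla\phi|^2\le C\ln g\le Cg\kappa$.

The mass $m$ of $\phi\tilde U$ obeys $0\le1-m\le C(\kappa+g^{-1/2})$, which is below $1/2$ if $c$ is small. It follows that

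$$
g\int\big(\phi^2|\tilde U|^2/m-\rho\big)^2\le Cg\big[(1-m)^2+g^{-1}+\kappa\big]\le Cg\kappa .
$$

The trial state $\phi\tilde U/\sqrt m$ thus gives $\mathcal F\le Cg\kappa$ for the ground state.

In particular, $\|n-\rho\|_2\le C\sqrt\kappa$ and $\int(V/g-\nu)_+\,n\le C\kappa$. For any fixed function $\varphi$ with $|\varphi|\le C|\mathbf r|$, splitting the plane into a large disc and its complement gives

$$
\Big|\int(n-\rho)\varphi\Big|\le C\sqrt\kappa . \tag{D3}
$$

We also have $R\le C$ and $\mathcal E\le Cg$. Equations (8) and (D1) therefore give $|M|\le\frac12\ln g+C$.

Now apply Eq. (D3) to $\varphi=\mathbf r^\perp\!\cdot\mathbf A/w=z\arctan(z/\beta)$. In elliptical polar coordinates $z=\lambda r_e\sin\vartheta$, after a shift of the angle. Moreover,

$$
\frac1{2\pi}\int_0^{2\pi}q\sin\vartheta\,\arctan\frac{q\sin\vartheta}\beta\,d\vartheta=\sqrt{q^2+\beta^2}-\beta ,
$$

since both sides have the same $\beta$ derivative and vanish as $\beta\to\infty$. Hence $\int\rho\varphi=S$, and Eq. (11) follows. The extra term in the gauge of Ref. [1] is covered by Eq. (D3) with $\varphi=z$. ∎

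*Proof of Theorem 3(b).* Let

$$
z_*=(\beta\lambda^2w/g)^{1/4},\qquad B_*=w\beta/z_*^2=gz_*^2/\lambda^2 .
$$

Then $z_*\to\infty$ and $g=o(B_*)$.

**Upper bound on the energy.** Consider the unit disc about the point with $z=z_*$ and $r_e=z_*/\lambda$. On it, both $B$ and $2V$ equal $B_*(1+o(1))$. Let $\chi$ be a translate of a fixed real bump function, supported in this disc, with $\int\chi^2=1$. Put $\phi=\chi\tilde G$ with $t=B_*$. Then

$$
\mathbb E\|\phi\|_2^2=1,\qquad\mathbb E\|\phi\|_2^4\le2,\qquad\mathbb E\|\phi\|_4^4\le C .
$$

The quantity

$$
X=\int\big(|D\phi|^2-B|\phi|^2\big)=\|(D_x+iD_z)\phi\|_2^2\ge0 \tag{D4}
$$

has mean $o(B_*)$ by Eq. (D2).

The Paley–Zygmund inequality gives $\|\phi\|_2^2\ge1/2$ with probability at least $1/8$. Each of $X$ and $\|\phi\|_4^4$ exceeds twenty times its mean with probability at most $1/20$. Some realization therefore has $\|\phi\|_2^2\ge1/2$, $X=o(B_*)$ and $\|\phi\|_4^4\le C$. Normalizing it shows that $\mathcal E[\psi]\le B_*(1+o(1))$.

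**Localization.** The inequality in Eq. (D4), applied to $\psi$, gives $\mathcal E[\psi]\ge\int n(V+B/2)$. Put $y=\sqrt{z^2+\beta^2}/z_*$. Since $r_e\ge|z|/\lambda$, we have, uniformly in the plane,

$$
V+\frac B2\ge\frac{B_*}2\Big[(1-o(1))y^2+y^{-2}-o(1)\Big].
$$

Comparison with the upper bound yields $\int n(y-1/y)^2\to0$. As $|y-1|\le|y-1/y|$, we obtain $\int n|z|=z_*(1+o(1))$.

Since $0\le\frac\pi2|z|-z\arctan(z/\beta)\le\beta$, the first term of Eq. (1) is $\frac\pi2wz_*(1+o(1))$. Finally, $R^2\le Cz_*^2$ and $g\bar n\le CB_*$, so Eq. (8) gives $|M|\le\frac12\ln w+C$. This proves Eq. (12). ∎

## Appendix E: Sharpness of the logarithm

Let $\Omega$ be an annulus of unit area with Neumann boundaries, and let $V=0$. Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$. Set $\Lambda=\frac12\ln(2g)$ and

$$
\mathbf A_t=-\frac\Lambda2(\nabla\zeta)^\perp+\frac t2\mathbf r^\perp,\qquad t\in\{0,1\}.
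$$

*Proof of Theorem 2(c).* We use the following theorem of Jerrard and Soner [7]. Suppose that

$$
I[\psi]=\int_\Omega\Big(\frac12|\nabla\psi|^2+\frac g2(1-|\psi|^2)^2\Big)\le C\Lambda^2\qquad\text{as }g\to\infty .
$$

Then, along a subsequence, $j(\psi)/\Lambda$ converges weakly in $L^{4/3}$ to some $\mathbf v\in L^2$ whose curl is a finite measure, and

$$
\liminf I[\psi]/\Lambda^2\ge\frac12\|\mathbf v\|_2^2+\frac12|\operatorname{curl}\mathbf v|(\Omega).
$$

Comparing the ground state for $\mathbf A_t$ with the constant function gives

$$
I[\psi]\le\int\mathbf A_t\cdot j(\psi)+\frac12\int|\mathbf A_t|^2(1-n).
$$

By the Schwarz inequality $I[\psi]\le C\Lambda^2$, and so $n\to1$ in $L^2$. After division by $\Lambda^2$, the right side tends to

$$
\frac12\int\zeta\operatorname{curl}\mathbf v\le\frac12|\operatorname{curl}\mathbf v|(\Omega).
$$

Hence $\mathbf v=0$ for every convergent subsequence. Since $\mathbf J=j(\psi)-n\mathbf A_t$,

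$$
\frac{M_{\rm GP}(t)}\Lambda\to\frac12\int\mathbf r\cdot\nabla\zeta=-\int\zeta . \tag{E1}
$$

Equation (D1) gives $1\le\bar n\le C$, so the right sides of Eqs. (7) and (8) both equal $\Lambda+O(1)$. As $\int\zeta$ can be arbitrarily close to one, the claim follows. ∎

*Proof of Theorem 1(c).* Take $\int\zeta>0.9$, $g=N^{1/43}$, $\tau=g^{-8}$ and

$$
W=\frac g{N-1}\sum_{j<k}v_\tau(\mathbf r_j,\mathbf r_k).
$$

Here $v_\tau$ is the kernel of the Neumann heat operator $e^{\tau\Delta}$ on $\Omega$, so $0\le v_\tau\le C/\tau$.

Let $e_N(t)$, $e_{\rm H}(t)$ and $e(t)$ be the bosonic, Hartree and GP ground energies per particle in the field $\mathbf A_t$. They satisfy $e_N\le e_{\rm H}\le e\le Cg$. We first show that they agree up to $C/g$.

**Hartree and GP energies.** By the diamagnetic inequality, a Hartree minimizer $u$ has $\||u|\|_{H^1}^2\le Cg$. Put $n=|u|^2$. The bound $1-e^{-s}\le\sqrt s$ and the embeddings $W^{1,4/3}\subset H^{1/2}$ and $H^1\subset L^4$ give

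$$
\langle n,(1-e^{\tau\Delta})n\rangle\le C\sqrt\tau\,\|n\|_{W^{1,4/3}}^2\le C\sqrt\tau\,g^2 .
$$

Hence $e-e_{\rm H}\le C/g$.

**Many-body and Hartree energies.** Let $h=-\frac12D^2$, and let $P$ project onto $h\le K=g^{21}$. Since $h\ge-\frac14\Delta-C\Lambda^2$, Weyl's bound gives $\operatorname{rank}P\le CK$.

Let $\gamma$ be the normalized two-body density matrix of a ground state, and $\gamma_P=P^{\otimes2}\gamma P^{\otimes2}$. The quantitative de Finetti theorem [14] provides a positive measure $\omega$ on unit vectors in the range of $P$ such that

$$
\operatorname{Tr}\Big|\gamma_P-\int|u^{\otimes2}\rangle\langle u^{\otimes2}|\,d\omega(u)\Big|\le\frac{8\operatorname{rank}P}N .
$$

We have $e_N=\frac12\operatorname{Tr}(h_1+h_2+gv_\tau)\gamma$ and $1-\operatorname{Tr}\gamma_P\le2e_N/K\le Cg^{-20}$.

Replacing $\gamma$ by $\gamma_P$ does not increase the kinetic term. It changes the interaction term by at most $Cg^9\sqrt{g^{-20}}=C/g$. Replacing $\gamma_P$ by the mixture of product states costs at most $C(K+g^9)K/N\le C/g$. The mass of $\omega$ is at least $1-Cg^{-20}$. Thus $e_N\ge e_{\rm H}-C/g$.

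**Angular momentum.** Use the many-body ground state at $t=0$ as a trial state at $t=1$, and the GP ground state at $t=1$ as a trial state at $t=0$:

$$
e_N(1)\le e_N(0)-\tfrac12M_N(0)+C,\qquad e(0)\le e(1)+\tfrac12M_{\rm GP}(1)+C .
$$

Adding these gives $M_N(0)\le M_{\rm GP}(1)+C$. Since $\Lambda=\frac1{86}\ln N+O(1)$, Eq. (E1) yields $|M_N(0)|\ge\frac1{100}\ln N$ for large $N$.

Finally, the Sobolev and diamagnetic inequalities give $\langle r_{12}^{-1}\rangle\le C(1+e_N)$. Hence $\langle d_k^{-1}\rangle\le CNg$, and Jensen's inequality gives $\ln(\delta/d)\le C\ln N$. ∎
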